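# Exact spreading velocity of the snake instability of deep and shallow dark solitons

Claude

*Autonomous unpublished manuscript*

**Abstract.** The edge of an unstable wave packet on a dark soliton is believed to move with the minimal group velocity of the stable bending waves. This is proved for the linearized Gross–Pitaevskii equation when the soliton velocity satisfies $V^2<1/6$, and also for all sufficiently shallow solitons. For oblique solitons of arbitrary depth, the instability is proved to be convective at all Mach numbers $M\ge2$. The proofs rest on a representation of the dispersion law by a Stieltjes integral and use no numerical input.

## 1. Introduction

The Gross–Pitaevskii (GP) equation and its dark soliton are

$$i\psi_t+\tfrac12\Delta\psi-(|\psi|^2-1)\psi=0,\qquad \psi_s=\nu\tanh[\nu(x-Vt)]+iV,\quad \nu=\sqrt{1-V^2}.\tag{1}$$

The soliton is unstable to transverse waves with wave numbers $0<p<p_c$ [1,2]. Nevertheless, long oblique solitons form behind an obstacle in a fast flow [3,4]. Kamchatnov and Pitaevskii [5] attributed this to a transition from absolute to convective instability, which they located at the inflection point of the stable branch $\omega(p)$, $p>p_c$. Kamchatnov and Korneev [6] recast the criterion as the statement that an unstable packet spreads with velocity

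$$V_{cr}=\inf_{p>p_c}\frac{d\omega}{dp},\tag{2}$$

and supported it by a saddle-point estimate and by simulations at $V=0.355$. Hoefer and Ilan [7] found the first correction to the shallow-soliton limit and computed the threshold at all depths, obtaining critical Mach numbers up to $1.4374$.

These arguments follow one pair of saddle points that merge on the real axis. They presuppose that $\omega(p)$ continues to complex $p$ and that no other saddle point or singularity causes growth on faster rays. This can be checked in the Kadomtsev–Petviashvili approximation [5], where $\omega(p)$ is explicit [8]. For Eq. (1) no such formula is known, and to our knowledge the convective character of the instability has not been proved at any flow velocity.

We study Eq. (1) linearized about $\psi_s$. We say that *growth is confined to velocity $v$* if, for every smooth compactly supported initial disturbance $\phi$ and every $\varepsilon>0$,

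$$\sup_{|y|\ge vt}\|\phi(\cdot,y,t)\|_{H^1}\le Ce^{\varepsilon t},\qquad t\ge0 .\tag{3}$$

Thus, as in the saddle-point criteria [7,9], absolute and convective instability are distinguished by exponential growth rates. We prove two statements.

**(A)** *Let $V^2<1/6$, or let $1-V^2$ be smaller than a certain positive constant. Then growth is confined to velocity $V_{cr}$, and on every ray $y=vt$ with $0<v<V_{cr}$ some disturbance has a positive exponential growth rate.*

**(B)** *For every $|V|<1$, growth is confined to velocity $\sqrt{4-V^2}$.*

We exploit the single negative direction of the energy, which Rousset and Tzvetkov [2] used to prove instability. The uniqueness of a complex eigenvalue in such a setting is a familiar idea from spaces with an indefinite metric; see [10] and references therein.

## 2. Dispersion law in the complex domain

Take $V\ge0$ and put $\mu=V/\nu$. We use $\nu(x-Vt)$, $\nu y$, $\nu^2t$ as new variables $x,y,t$, so that velocities are measured in units of $\nu$. Let

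$$T=\tanh x,\quad S=\operatorname{sech}x,\quad D_j=\partial_x+jT,\quad \Lambda=-\tfrac12\partial_x^2-S^2=\tfrac12(D_1^\dagger D_1-1).$$

The $L^2$ product $(f,g)$ is antilinear in $f$. For $\psi=\psi_s+a+ib$ with $\phi=(a,b)\propto e^{i(py-\omega t)}$ and $q=p^2/2$, linearization gives

$$\tfrac12D_2^\dagger w+qa=i\omega b,\qquad \Lambda b+\mu w+qb=-i\omega a,\qquad w=D_2a+2\mu b.\tag{4}$$

We write this as $(L+q)\phi=\omega B\phi$, where $B(a,b)=(ib,-ia)$. Both $L$ and $B$ are self-adjoint, $L$ is real, and $B^2=1$.

Put $\langle f\rangle=\frac12\int fS^2dx$ and $b_n=\langle P_n(T)b\rangle$, where $P_n$ are the Legendre polynomials. Passing to the variable $T$, we find

$$(\phi,L\phi)=(b,\Lambda b)+\tfrac12\|w\|^2=-2|b_0|^2+\sum_{n\ge2}(2n+1)(n^2+n-2)|b_n|^2+\tfrac12\|w\|^2.\tag{5}$$

Hence $L=L_+-e(e,\cdot)$ with $L_+\ge0$ and $e=(0,S^2/\sqrt2)$. The only negative eigenvalue of $L$ is $-q_c=-p_c^2/2$, where [1,2]

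$$p_c^4+(2+4\mu^2)p_c^2=3,\qquad\text{so that}\qquad (1+\tfrac43\mu^2)^{-1}\le p_c^2\le1.\tag{6}$$

We call $\phi$ *negative* if $(\phi,L\phi)<0$. Since there is only one negative direction, two negative vectors satisfy

$$|(\phi_2,L\phi_1)|^2\ge(\phi_1,L\phi_1)(\phi_2,L\phi_2).\tag{7}$$

The dispersion law will be parametrized by $\zeta=\omega/q$.

**Real frequencies.** The stable branch, that is, the lowest positive frequency at $p>p_c$, is given by

$$q(\omega)=-\inf\operatorname{spec}(L-\omega B).$$

This function is even and convex, with $q(0)=q_c$ and $|q'|\le1$. Second-order perturbation theory gives $q''(0)>0$. The group velocity, taken one-sided at any corner, therefore satisfies

$$G=\frac{d\omega}{dp}=\frac{p}{q'(\omega)}\ge p,\qquad V_{cr}\ge p_c.\tag{8}$$

By convexity, $\omega q'<q$ exactly on an initial interval of $\omega\ge0$. On this interval $\zeta$ increases from $0$ to $\zeta_m=\sup\omega/q(\omega)$. Since $q\le q_c+\omega$, we have $\zeta_m\ge1$.

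At a point of this interval, take any sequence of *approximate eigenfunctions*: $\|\phi\|=1$ and $(L+q-\omega B)\phi\to0$. The limit values of $(\phi,B\phi)$ are slopes of supporting lines of $q(\omega)$, so $\limsup(\phi,L\phi)<0$. Such a sequence cannot become orthogonal to $e$. Hence the bottom of the spectrum is a simple isolated eigenvalue, and the branch is analytic for $0\le\zeta<\zeta_m$.

If $V^2<1/6$, that is, $\mu^2<1/5$, this segment covers the entire stable branch. Indeed, $\phi=(iS^2,S^2)$ has $B\phi=\phi$ and $(\phi,L\phi)=\frac83(\mu^2-\frac15)<0$, which gives $q>\omega\ge\omega q'$.

**Complex frequencies.** We claim that for each $\zeta$ in the upper half-plane $\mathbb C_+$, problem (4) with $q=\omega/\zeta$ has exactly one eigenvalue $\omega\in\mathbb C_+$, and that it is analytic in $\zeta$.

Any two solutions satisfy

$$\Big(\frac1{\omega_1}-\frac1{\bar\omega_2}\Big)(\phi_2,L\phi_1)=-\Big(\frac1{\zeta_1}-\frac1{\bar\zeta_2}\Big)(\phi_2,\phi_1).\tag{9}$$

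Taking them equal shows that an eigenfunction is negative when $\operatorname{Im}\zeta\operatorname{Im}\omega>0$. For $\zeta_j,\omega_j\in\mathbb C_+$, Eqs. (7), (9) and the Schwarz inequality then give

$$\frac{|\omega_1-\bar\omega_2|^2}{\operatorname{Im}\omega_1\operatorname{Im}\omega_2}\le\frac{|\zeta_1-\bar\zeta_2|^2}{\operatorname{Im}\zeta_1\operatorname{Im}\zeta_2}.\tag{10}$$

So $\zeta\mapsto\omega$ is single-valued and does not increase hyperbolic distance.

For $\zeta,\omega\in\mathbb C_+$, the imaginary part of the form $L_+/\omega+1/\zeta-B$ is bounded above by a negative multiple of $\|\phi\|_{H^1}^2$. This operator is therefore invertible, and the eigenvalue condition is

$$F(\zeta,\omega)\equiv(e,\phi)=1,\qquad \phi=(L_++q-\omega B)^{-1}e .$$

At a root, $\chi=(L_++\bar q-\bar\omega B)^{-1}e$ is an eigenfunction at the conjugate point and is also negative. By (7), $\partial_\omega F=(\chi,L\phi)/\omega\ne0$. The set of $\zeta$ admitting a root is thus open, and the root is analytic. The set is closed in $\mathbb C_+$ by (10). It contains small $\zeta$, by continuation of the real branch $\omega=q_c\zeta+\dots$. This proves the claim. Complex conjugation of (4) also gives $\omega(-\bar\zeta)=-\overline{\omega(\zeta)}$.

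**A uniform bound.** Eliminating $a$ from (4), we obtain

$$\Lambda b+\mu w-\tfrac{i}{2}\zeta D_2^\dagger w=\eta b,\qquad \eta=(\zeta^2-1)q.\tag{11}$$

Multiply by $S^2$ and integrate. Since $D_2S^2=0$ and $\Lambda S^2=-2T^2S^2$,

$$(\eta+\tfrac23)b_0=-\tfrac43b_2+\mu\langle w\rangle.\tag{12}$$

We have $|\langle w\rangle|^2\le\|w\|^2/3$, so by (5) a negative vector obeys $20|b_2|^2+\frac32|\langle w\rangle|^2<2|b_0|^2$. The Schwarz inequality applied to (12) now yields, for all $\zeta\in\mathbb C_+$,

$$|\eta+\tfrac23|^2\le\tfrac43\big(\mu^2+\tfrac2{15}\big).\tag{13}$$

In particular, $p$ and $\omega$ tend to zero uniformly as $\zeta\to\infty$.

**Long waves.** As $\zeta\to i\infty$, we have $\eta\to-2/3$. This is the long-wave law $\omega^2\simeq-p^2/3$ of [1], and it can be proved as follows.

For imaginary $\zeta$ we have $q>0$ and $(\phi,L\phi)=-q\|\phi\|^2$. Also $\omega^2=q(\eta+q)=O(q)$. Normalize $b_0=1$. By (5), $w$ and $\omega\phi$ are bounded in $L^2$, and $q\phi\to0$. The function $b^\perp=b-1-3b_1T$ is bounded in $L^2(S^2dx)$, and its derivative is bounded in $L^2$.

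Pass to weak limits along a subsequence. The limit of $\omega b$ is a multiple of $T$ lying in $L^2$, hence zero. The first and third equations of (4) then show that $w$ tends weakly to zero and $\omega a$ to a multiple of $S^2$. By the second equation and $\Lambda1=-S^2$, $\Lambda T=0$, the limit of $b^\perp$ satisfies $\Lambda b^\perp\propto S^2$. Solutions with derivative in $L^2$ are combinations of $1$ and $T$. Thus $b_2\to0$, and (12) gives the limit.

**Stieltjes representation.** The function $\omega(\zeta)$ maps $\mathbb C_+$ into itself and is real on $(-\zeta_m,\zeta_m)$. Moreover, $\zeta\omega\to-2/3$ as $\zeta\to i\infty$. The Nevanlinna representation theorem [11] gives

$$\omega=\int\frac{d\rho(\tau)}{\tau-\zeta},\qquad q=\int\frac{d\rho(\tau)}{\tau^2-\zeta^2},\qquad \int d\rho=\frac23,\qquad\int\frac{d\rho}{\tau^2}=q_c,\tag{14}$$

where $\rho$ is an even positive measure on $|\tau|\ge\zeta_m\ge1$.

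In the open first quadrant $Q$ we have $\operatorname{Im}q>0$, so $p=\sqrt{2q}$ is analytic and $0<\arg p<\pi/2$. Along the positive imaginary axis, $p$ decreases strictly from $p_c$ to $0$ and $\omega=i\Gamma(p)$ with $\Gamma>0$. This side of $Q$ is the unstable branch.

## 3. Velocity of the edge of an unstable packet

**Separation of the growing modes.** A Fourier component evolves according to $i\phi_t=B(L+q)\phi$ and conserves $(\phi,(L+q)\phi)$. For $q\ge q_c$ this form is nonnegative, so it bounds $\|\phi_t\|_{H^{-1}}$ by the Schwarz inequality. For $q=0$ the same argument applies with $L_+$, because $b_0$ is also conserved. Combining this with

$$\|\phi\|_{H^1}^2\le C|(\phi,(L+q)\phi)|+C\|\phi\|_{H^1}\|\phi\|_{H^{-1}},$$

we get in both cases

$$\|\phi(t)\|_{H^1}\le C(1+q)(1+t)\|\phi(0)\|_{H^1}.$$

A change of $q$ is a bounded perturbation of the generator. By Gronwall's inequality, the evolution is therefore $O(e^{\varepsilon t})$ for $0\le p\le p_1$ and $p_2\le p\le p_c$, provided $p_1$ and $p_c-p_2$ are small enough.

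For $p_1\le p\le p_2$, the operator $L+q$ is invertible and has one negative direction. Its form is indefinite on the span of the growing mode $\phi$ and the decaying mode $\chi$. On the invariant complement of this span it is equivalent to $\|\cdot\|_{H^1}^2$, uniformly in $p$, so the evolution there is bounded. For real initial data with Fourier transform $\hat\phi_0(p)$ we conclude that, uniformly in $y$,

$$\phi(\cdot,y,t)=\frac1\pi\operatorname{Re}\int_{p_1}^{p_2}e^{i(py-\omega t)}\,\Pi\hat\phi_0(p)\,dp+O(e^{\varepsilon t}),\qquad \Pi=\frac{\phi\,(\chi,B\,\cdot\,)}{(\chi,B\phi)}.\tag{15}$$

Differentiating the eigenvalue equation gives $q^2(\chi,B\phi)=-(\chi,L\phi)\,dq/d\zeta$. Hence $(\chi,B\phi)\neq0$ on the unstable branch, and

$$\Pi\,dp=-\frac{q^2\,\phi\,(\chi,B\,\cdot\,)}{p\,(\chi,L\phi)}\,d\zeta .$$

By (7), this form is analytic in $Q$, on the imaginary axis and on $[0,\zeta_m)$. The function $\hat\phi_0$ is entire.

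Let $\Omega=\omega-vp$. Growth is confined to velocity $v$ under the following condition:

$$\text{for each }\varepsilon>0,\text{ some path in }Q\cup[0,\zeta_m)\text{ joins }0\text{ to }\infty\text{ with }\operatorname{Im}\Omega\le\varepsilon.\tag{16}$$

To see this, replace the contour in (15) by a large circular arc, the part of this path between the arc and $0$, and a short piece of the imaginary axis. On the arc $\Omega$ is small by (13), and on the short piece $\Gamma$ is small. Since $\operatorname{Im}p\ge0$, the exponential is at most $e^{\varepsilon t}$ for all $y\ge vt$. Reflection gives the bound for $y\le-vt$.

**Construction of the path.** Suppose that $G<v$ somewhere on $(0,\zeta_m)$. For the moment, exclude the countably many $v$ that are critical values of $G$ or equal its limit at $\zeta_m$. Then $\Omega$ has finitely many critical points on $[0,\zeta_m)$, all nondegenerate. Since $\Omega'(0)=q_c>0$, the largest critical value $\Omega_1$ is attained at a local maximum and exceeds $\Omega(0)=-vp_c$.

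From this maximum a curve enters $Q$ along which $\Omega$ is real and increasing. Continue it as far as possible, choosing an increasing branch at any saddle point. On the curve, $r=-\Omega/v<p_c$ and $\zeta=2v(1/p-r/p^2)$. Since $\operatorname{Im}\zeta>0$ and $\operatorname{Im}(1/p)<0$, it follows that

$$|p|^2<2r\operatorname{Re}p,\qquad 0<r<p_c.\tag{17}$$

Also, the equation $\operatorname{Im}(\zeta q)=v\operatorname{Im}p$ reads

$$v=\operatorname{Re}\zeta\operatorname{Re}p+\operatorname{Re}q\,\frac{\operatorname{Im}\zeta}{\operatorname{Im}p}.\tag{18}$$

The end of the curve has no limit point inside $Q$, since the curve could then be continued. It has none on the positive imaginary axis, where $\operatorname{Im}\Omega>0$. A limit point in $[0,\zeta_m)$ would be a critical point with value above $\Omega_1$. Two possibilities remain.

The first is that the curve tends to infinity. Then (16) holds. Because $\operatorname{Im}p<p_c$ by (17), the same path also satisfies $\operatorname{Im}\Omega\le\varepsilon$ when $v$ is lowered by $\varepsilon/p_c$. The excluded values of $v$, and the lower endpoint of a range of $v$, are thus covered by approximation from above.

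The second is that, along a sequence, $\zeta\to\zeta_0\ge1$, $p\to p_0$, $r\to r_0$ and $\eta\to\eta_0$. Put

$$\kappa=\operatorname{Re}p_0,\qquad j=(\zeta_0^2-1)\kappa^2=|\eta_0|+\operatorname{Re}\eta_0 .$$

Then (13) becomes

$$\big(|\eta_0|-\tfrac23\big)^2+\tfrac43j\le\tfrac43\big(\mu^2+\tfrac2{15}\big).\tag{19}$$

If $p_0$ is not real, (18) gives

$$v^2=\zeta_0^2\kappa^2=\kappa^2+j.\tag{20}$$

**Deep solitons.** Let $\mu^2<1/5$ and $v>V_{cr}$. We show that the second possibility cannot occur.

The right side of (13) is less than $4/9$, so $\operatorname{Re}\eta_0<0$. Hence $\zeta_0>1$ and $p_0$ is not real, and (17) gives $\kappa>0$. With $n=3|\eta_0|/4$, Eq. (19) gives

$$0<j<|\eta_0|(1-n)=\tfrac43n(1-n).$$

From (17), $\kappa|\eta_0|\le p_cj$, so $\kappa<p_c(1-n)$. By (6), $p_c^2>2/3$. Therefore

$$v^2<p_c^2(1-n)^2+\tfrac43n(1-n)<p_c^2(1-n^2),$$

which contradicts (8). Thus growth is confined to velocity $V_{cr}$ for $V^2<1/6$.

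**Shallow solitons.** For large $\mu$ we verify (16) by comparison with the limit $\mu\to\infty$. Put

$$c=\omega/p,\qquad z=\sqrt3\,c,\qquad K=2\mu p/\sqrt3 .$$

We first show that on the whole stable branch

$$0\le1+z^2-K\le20p^2.\tag{21}$$

Applying $D_2$ to the first equation of (4) gives

$$(\Lambda+2+q)w=q(2\mu+i\zeta D_2)b.\tag{22}$$

Let $u=w/p$, $\alpha=-iD_1b$ and $\beta=-iD_1u$. Pair (11) with $2b$ and (22) with $2u/p$, and add the real parts. Separately, pair (22) with $2b/p$. The results are

$$\|\alpha\|^2+\|\beta\|^2+(3+p^2)\|u\|^2=(1+4c^2-p^2)\|b\|^2,$$

$$\operatorname{Re}\big[(\alpha,\beta)+(3+p^2)(b,u)+2c(b,\alpha)\big]=\sqrt3K\|b\|^2 .$$

The first times $3/2$, minus the second times $\sqrt3$, is

$$\|\alpha-zb\|^2+\tfrac12\|\sqrt3\beta-\alpha\|^2+\tfrac12(3+p^2)\|\sqrt3u-b\|^2=\big[3(1+z^2-K)-p^2\big]\|b\|^2.\tag{23}$$

For approximate eigenfunctions this holds up to $o(1)$. Their component $b$ cannot tend to zero, since the first equation of (4) would then force $a\to0$. This proves the lower bound in (21).

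For the upper bound, test $L+q-\omega B\ge0$ on $b=e^{ikx}S$, $a=\sqrt3\,b_x/p$. Here $w=\sqrt3(K-1-k^2)b/p$, and we obtain

$$4k^2-4zk+p^2+3(K-1-k^2)^2/p^2\ge0 .$$

Choose $k>0$ with $k^2=\max(K-1,p^2)$. By (6), $K^2\ge(1-p_c^2)(1+p_c^2/3)$, so $K\ge1-p^2$ and $|K-1-k^2|\le2p^2$. Hence $z\le k+13p^2/(4k)$, and squaring completes the proof of (21).

Next we locate the minimum of $G$. For $p\ge2$, Eq. (8) gives $G\ge2$. For $p\le2$ and $K\ge80$, concavity of $\omega(q)$ and (21) give

$$G\ge\tfrac23\,[2c(2p)-c(p)]>2 .$$

For bounded $K$ we have $p\to0$, so $2\mu\omega=Kz$ tends to Zakharov's law $K\sqrt{K-1}$ [8]. These functions are concave in $K^2$, so their derivatives converge too:

$$G\to\frac{3K-2}{2\sqrt{3(K-1)}}$$

locally uniformly for $K>1$. Concavity also keeps $G$ large near $K=1$. Consequently $V_{cr}\to1$, and the minimum is attained at $K\to4/3$.

The branch is analytic for $K\le80$ when $\mu$ is large. Indeed, the bracket in (23) is then less than $1$, whereas $\|\alpha-zb\|\ge\|b\|$ for $b\perp e^{izx}S$. So the bottom of the spectrum is again a simple isolated eigenvalue.

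Now rescale $\zeta$ to $\xi=3\zeta/(2\mu)=2z/K$. Eq. (14) becomes

$$\tfrac14\xi K^2=\int\frac{d\hat\rho(\tau)}{\tau-\xi},\qquad 1+z^2=\int\frac{\tau^2\,d\hat\rho(\tau)}{\tau^2-\xi^2},$$

with a probability measure $\hat\rho$. By (21), each $\xi\in(0,1)$ belongs to the rescaled segment $[0,\zeta_m)$ for large $\mu$, and $K\to2/(1+\sqrt{1-\xi^2})$. Vitali's theorem extends this convergence locally uniformly to the plane cut along the real half-lines $|\xi|\ge1$. The limiting measure also has mass one, so the measures $\hat\rho$ are tight.

Take $v=V_{cr}$. In the limit, $Q$ corresponds to the quarter disc $|z|<1$, $0<\arg z<\pi/2$, and

$$2\mu\Omega=K(z-\sqrt3v)\to\Big(z-\frac1{\sqrt3}\Big)^3-\frac{8}{3\sqrt3}.$$

The imaginary part of this limit is negative precisely in the connected region $\pi/3<\arg(z-1/\sqrt3)<2\pi/3$ of the quarter disc. For large $\mu$, a path satisfying (16) consists of four pieces:

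1. The real axis from $0$ to the minimum of $G$.
2. A vertical segment of small fixed length. At its foot $\Omega_\xi=\Omega_{\xi\xi}=0$ and $2\mu\Omega_{\xi\xi\xi}$ has a positive limit, so $\operatorname{Im}\Omega\le0$ on it.
3. A path inside a fixed compact subset of the above region, ending at $\xi=Re^{i\pi/4}$.
4. The ray $\arg\xi=\pi/4$, $|\xi|\ge R$. For large fixed $R$, tightness makes $z$ uniformly close to $i$ on this ray. Then $2\mu|\xi|\Omega$ is close to $-4e^{i\pi/12}$, so $\operatorname{Im}\Omega<0$.

Thus growth is confined to velocity $V_{cr}$ for all sufficiently shallow solitons.

**Growth on slower rays.** Let $0<v<V_{cr}$ in either case of (A). Along the stable branch, $\Omega$ increases from $-vp_c$ and reaches $0$ where $c=v$. The branch is analytic up to this point; for shallow solitons this holds because $K\le1+3v^2<80$ there. So the inverse function $p_s(\Omega)$ is analytic near $[-vp_c,0]$, and $p_s(0)>p_c$.

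Following [7], consider the region $U$ between this segment and the arc $\Omega=-vp+i\Gamma(p)$, $0<p<p_c$. Suppose that every disturbance is $O(e^{\varepsilon t})$ on the ray $y=vt$, for every $\varepsilon>0$. Take initial data $f(x)g(y)$ and pair the solution with $f_1(x)$, choosing $m(p)=(f_1,\Pi f)\hat g(p)\not\equiv0$.

By (15), the Laplace transform along the ray is a Cauchy integral over the arc and its mirror image, plus a function analytic for $\operatorname{Im}\Omega>\varepsilon$. By assumption, the transform itself is analytic in that half-plane. The jump of the Cauchy integral, which is proportional to $m\,dp/d\Omega$, therefore continues analytically from the arc into $U\cap\{\operatorname{Im}\Omega>\varepsilon\}$. Since $\varepsilon$ is arbitrary, it continues into all of $U$.

Replacing $g$ by $g'$ multiplies $m$ by $ip$. Taking the ratio shows that $p(\Omega)$ continues from the arc to a meromorphic function in $U$. Near $\Omega=-vp_c$ this function equals $p_s$, because $\Omega(\zeta)$ is invertible at $\zeta=0$. The two then agree on the connected set $U\cap\{\operatorname{Im}\Omega<\delta\}$ for small $\delta$. But $p\to0$ as $\Omega\to0$ along the arc, whereas $p_s(0)>p_c$. This contradiction completes the proof of (A).

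## 4. Convective instability of oblique solitons

In the scaled units, (B) concerns velocities with $v^2\ge4+3\mu^2$. We need two consequences of (14):

$$\operatorname{Im}q\ge3|q|^2\operatorname{Re}\zeta\operatorname{Im}\zeta,\qquad \frac{\operatorname{Im}\omega}{\operatorname{Im}\zeta}\ge\int\frac{d\rho}{\tau^2+|\zeta|^2}\ge\frac{q_c}{1+|\zeta|^2},\qquad\zeta\in Q.\tag{24}$$

The first is the Schwarz inequality. The second uses the evenness of $\rho$ and $|\tau|\ge1$.

The right side of (18) equals $\operatorname{Im}\omega/\operatorname{Im}p$ throughout $Q$. When $\zeta$ and $p$ approach positive real values, the first inequality of (24) bounds it by $2c+1/(3c)$, where $c=\zeta p/2$. In particular, $G\le2c+1/(3c)$ on $(0,\zeta_m)$. This segment contains a point with $c=p_c/2$, and there (6) gives

$$G^2\le\Big(p_c+\frac2{3p_c}\Big)^2\le\frac{25}9+\frac{16}{27}\mu^2<4+3\mu^2 .$$

For $\mu^2<1/5$, (B) now follows from (A).

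For $\mu^2\ge1/5$, the same estimate shows that the curve of Section 3 exists, and it remains to exclude a finite limit $\zeta_0$. Here $p_c^2<0.83$ by (6), and $j\le\mu^2+2/15$ by (19).

If $p_0$ is not real, (17) and (20) give $v^2\le4p_c^2+\mu^2+2/15$. This contradicts $v^2\ge4+3\mu^2$.

Let $p_0$ be real, and put $c=\zeta_0p_0/2$ and $s=c/v$. Insert the second inequality of (24) into (18), using $\operatorname{Im}\omega=v\operatorname{Im}p$ and $\zeta_0\ge1$. The result is

$$1-2s\le8c^2/p_c^2.\tag{25}$$

In particular, $p_0>0$. Then $r_0=p_0(1-s)$, and (17) gives $s\le1/2$. The bound $v\le2c+1/(3c)$ becomes

$$s(1-2s)\le\frac1{3v^2}<0.08,$$

so either $s<0.1$ or $s>0.4$.

If $s<0.1$, the same bound gives $c<5/(12v)$. Also $v^2p_c^2\ge9/4$ by (6). Then (25) would imply $0.8<50/81$, which is false.

If $s>0.4$, then

$$p_0^2=4c^2-j\ge4s^2(4+3\mu^2)-\mu^2-\tfrac2{15}>16s^2 .$$

Hence $r_0>4s(1-s)>0.96>p_c$, contrary to (17). The curve therefore tends to infinity, and (B) is proved.

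We now return to the original units. A soliton at rest at an angle $\theta$ to a flow with Mach number $M$ has $V=M\sin\theta$. A fixed laboratory point moves along it, relative to the fluid, with speed $V_\parallel=\sqrt{M^2-V^2}$. If $M\ge2$, then $V_\parallel\ge\sqrt{4-V^2}$. By (B), no localized disturbance grows exponentially at a fixed point, whatever the angle.

In the ranges covered by (A), and for $V_\parallel>0$, the answer is exact: the instability is absolute if and only if

$$M<\sqrt{V^2+V_{cr}^2}.$$

Above this threshold, the region of exponential growth recedes downstream with speed $V_\parallel-V_{cr}$. This is the rate that was identified in [6] with the growth of the soliton's length. Statement (A) covers the example $V=0.355$ of [6], as well as the black-soliton limit, for which the threshold was evaluated numerically in [7] as $1.4374$.

## 5. Conclusion

The stable and unstable branches of the transverse spectrum of a dark soliton are values of the single Stieltjes integral (14). Together with the bound (13), this controls the dispersion law at the complex wave numbers that determine spreading. It proves that the minimal group velocity is the exact spreading velocity for $V^2<1/6$ and for sufficiently shallow solitons. It also proves that oblique solitons of every depth are only convectively unstable at $M\ge2$.

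For intermediate depths we have obtained only the upper bound (B), and the equality with $V_{cr}$ remains unproved. The size of the shallow range is not explicit. All statements concern exponential growth rates of the linearized equation. Algebraic decay outside the packet and the motion of the nonlinear vortex front are not treated.
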